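\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Ac{\mathcal{A}}
\def\Dc{\mathcal{D}}
\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}
\def\Sc{\mathcal{S}}
\def\eps{\varepsilon}
\def\trans{^{\scriptscriptstyle\intercal}}
\newcommand{\br}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Long run averages for fully nonlinear Bellman equations:\\
an exact convergence criterion and optimal remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider possibly degenerate Hamilton-Jacobi-Bellman equations on $\R^d$ whose generator depends
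on the running average $v/(T+1)$ of the solution. Let $\gamma(s)$ be the rate of dissipation of the
controlled diffusion at distance $s$, and let $\theta$ be an upper bound for the slope of the
generator. For systems with bounded second moments, we prove that $v(T,x)/T$ has a limit for all data
with these parameters if and only if $\gamma\geq0$ and
$s\int_{\gamma(s)}^1\xi^{-\theta}d\xi\to0$ as $s\to0$. Thus monotonicity of the generator is not
needed for uniformly dissipative systems, and nonexpansivity is enough when $\theta<1$. In the
uniformly dissipative case we also find the optimal order of the remainder.
\end{abstract}

\vspace{3mm}
\noindent{\bf MSC Classification}: 60H30, 93E20, 49L25, 35B40.

\vspace{3mm}
\noindent{\bf Keywords}: Bellman equation, long run average, recursive control, backward SDE,
non-monotone generator, nonexpansive dynamics.

\section{Introduction}

This paper deals with the Cauchy problem
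\begin{equation}\label{HJB}
\frac{\partial v}{\partial T}-\sup_{a\in A}\Big[\Lc^av+f\Big(x,a,\frac{v}{T+1}\Big)\Big]=0
\quad\text{on }(0,\infty)\times\R^d,\qquad v(0,\cdot)=h,
\end{equation}
where $A$ is compact, $f=f(x,a,y)$ and $h$ are Lipschitz, and
\[
\Lc^av=b(x,a).D_xv+\tfrac12{\rm tr}\big(\sigma\sigma\trans(x,a)D_x^2v\big).
\]
It is the dynamic programming equation of a recursive control problem for the diffusion
\begin{equation}\label{SDE}
dX_t=b(X_t,\alpha_t)\,dt+\sigma(X_t,\alpha_t)\,dW_t,
\end{equation}
which may be degenerate. Cosso, Fuhrman and Pham \cite{CFP} studied \eqref{HJB} when $f$ is
nonincreasing in $y$ and
\begin{equation}\label{diss}
(x-x').\big(b(x,a)-b(x',a)\big)+\tfrac12\|\sigma(x,a)-\sigma(x',a)\|^2\leq-\gamma\,|x-x'|^2
\end{equation}
for a constant $\gamma>0$. They constructed a solution $(\lambda,\phi)$, with $\phi$ Lipschitz, of the
ergodic equation
\begin{equation}\label{erg}
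\lambda-\sup_{a\in A}\big[\Lc^a\phi+f(x,a,\lambda)\big]=0\quad\text{on }\R^d .
\end{equation}
Their main result \cite[Theorem 5.1]{CFP} assumes in addition that $f$ is either independent of $y$ or
decreasing with slope bounded away from zero. It states that
\begin{equation}\label{CFPthm}
|v(T,x)-\lambda T-\phi(x)|\leq C(1+|x|),\qquad\text{and hence}\qquad
\frac{v(T,x)}{T}\longrightarrow\lambda .
\end{equation}

Ergodic stochastic control has a large literature, for which we refer to \cite{AL} and to the
references in \cite{CFP}. Results of the type \eqref{CFPthm} have since been obtained under
$G$-expectation \cite{HW}, in infinite dimension \cite{CGT} and for McKean-Vlasov systems \cite{FR},
in each case with a uniform rate of dissipation. For semilinear equations with nondegenerate noise, weak
dissipativity suffices and the convergence is exponential, see \cite{HMR}, \cite{HL} and \cite{Con}.
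For degenerate systems, dissipativity was relaxed to nonexpansivity in \cite{QR} and \cite{BGQ}; the
limit may then depend on $x$. The principle that equicontinuous averaged values converge, together with
representations of their limit, is due to \cite{Ren}, \cite{BQR} and \cite{BLQR}. These last five
works rely on compactness assumptions, and their rewards do not depend on the value. Discounted
recursive costs for nonexpansive systems are treated in \cite{LZ}, on a compact invariant set and under
a radial monotonicity condition. Nonlinear and non-monotone dependence on the unknown has been studied
for stationary first order equations on compact manifolds, see \cite{DNYZ} and \cite{NZ}, where the
question is the selection of a corrector.

Our purpose is to determine exactly how much dissipativity and how much monotonicity are needed for the
convergence of $v(T,\cdot)/T$. We replace the constant in \eqref{diss} by $\gamma(|x-x'|)$, where
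$\gamma$ is any bounded nondecreasing function, and we suppose that $y\mapsto f(x,a,y)-\theta y$ is
nonincreasing, where $\theta$ is any real number. We assume that the second moments of \eqref{SDE}
stay bounded, which is automatic as soon as $\gamma$ takes a positive value. Our main result, Theorem
\ref{T:main}, is that $v(T,x)/T$ has a limit in $[-\infty,\infty]$ for all such data \emph{if and only
if}
\begin{equation}\label{star}
\gamma\geq0\qquad\text{and}\qquad\lim_{s\downarrow0}\ s\int_{\gamma(s)}^1\frac{d\xi}{\xi^{\theta}}=0 .
\end{equation}
When $\gamma$ is a positive constant, \eqref{star} holds for every $\theta$, so that both monotonicity
assumptions of \cite{CFP} can be removed. When $\gamma\equiv0$, it holds exactly for $\theta<1$. When
$\gamma(s)=(s\wedge1)^q$ with $q>0$, it holds exactly for $\theta<1+1/q$. For $\theta<1$ the limit is
finite, and we prove more (Theorem \ref{T:equi}): with no dissipativity at all, the functions
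$v(T,\cdot)/(T+1)$ converge locally uniformly if and only if they are equicontinuous.

We then return to a constant $\gamma>0$ and ask what becomes of the bound in \eqref{CFPthm}. A finite
limit $\lambda$ is a fixed point of the map $\Lambda$ which sends $y$ to the ergodic constant of the
reward $f(\cdot,\cdot,y)$. Let $\kappa$ be an upper bound for the slope of $\Lambda$ at $\lambda$.
Theorems \ref{T:rem} and \ref{T:mono} give $|v(T,x)-\lambda T|\leq C(|x|+\ell(T))$, with the following
rates, where $L_\sigma$ is a Lipschitz constant of $\sigma$.
\begin{center}
\begin{tabular}{l|l}
assumption & $\ell(T)$\\ \hline
$\kappa<0$ & $1$\\
$\kappa=0$ & $(\log T)^2$\\
$0<\kappa<1$ & $T^\kappa$\\
$f$ nonincreasing in $y$ & $(\log T)^{1/p}$, \ $p=2+2\gamma/L_\sigma^2$\\
$f$ nonincreasing in $y$, $\sigma$ bounded & $\sqrt{\log\log T}$
\end{tabular}
\end{center}
Each of these orders is attained. In particular, the bound in \eqref{CFPthm} is false for merely
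nonincreasing generators.

The proofs use the representation of $v$ by controlled backward stochastic differential equations
(BSDEs). For $\theta<1$, we test the equation against invariant measures and obtain the converse
inequality from occupation measures of nearly optimal controls. This scheme comes from \cite{BQR},
\cite{BLQR} and \cite{DFIZ}. Here the occupation measures carry the random weight of a linearized BSDE,
and $v$ is compared with whole limit trajectories in the time scale $\log T$. For $\theta\geq1$, we
compare $v/(T+1)$ with the scalar equation $y'=\Lambda(y)-y$, in the spirit of the ODE method of
stochastic approximation \cite{Ben}. The delicate point is to exclude a slow drift along an interval
of equilibria, since \eqref{star} gives no rate for the spatial oscillation of $v/(T+1)$.

Section 2 contains the assumptions and the basic estimates. The case $\theta<1$ is the subject of
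Section 3. The criterion \eqref{star} is proved in Section 4, and the remainder is studied in
Section 5. The proofs of four technical lemmas are postponed to the Appendix.

\section{Stability and ergodicity properties}

\subsection{Notations and assumptions}

Let $W$ be a $d$-dimensional Brownian motion with its completed natural filtration, $A$ a compact
metric space, and $\Ac$ the set of progressively measurable $A$-valued processes. We are given
continuous functions $b\colon\R^d\times A\to\R^d$, $\sigma\colon\R^d\times A\to\R^{d\times d}$,
$f\colon\R^d\times A\times\R\to\R$ and $h\colon\R^d\to\R$. We write $\|\cdot\|$ for the
Hilbert-Schmidt norm, $y^\pm=\max(\pm y,0)$, and $X^{x,\alpha}$, or just $X$, for the solution of
\eqref{SDE} starting from $x$. The letter $C$ denotes constants that depend on the data only, unless
otherwise stated. The next two assumptions, in which $\theta\in\R$, hold throughout the paper.

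\medskip
\noindent{\bf (H1)}
\begin{itemize}
\item[(i)] $b$ and $\sigma$ are Lipschitz in $x$, uniformly in $a$.
\item[(ii)] $\E|X_t^{x,\alpha}|^2\leq C(1+|x|^2)$ for all $t\geq0$, $x\in\R^d$ and $\alpha\in\Ac$.
\end{itemize}
\noindent{\bf (H$\theta$)}
\begin{itemize}
\item[(i)] For some $L\geq1$, $h$ is $L$-Lipschitz, and $f$ is $L$-Lipschitz in $x$ and in $y$.
\item[(ii)] $y\mapsto f(x,a,y)-\theta y$ is nonincreasing for every $(x,a)$.
\end{itemize}
Every Lipschitz generator satisfies {\bf (H$\theta$)} with $\theta=L$. We call \emph{profile} a
bounded nondecreasing function $\gamma\colon(0,\infty)\to\R$. The following assumption is in force only
where it is mentioned.

\medskip
\noindent{\bf (H$\gamma$)}\quad For all $x\neq x'$ and $a\in A$,
\[
(x-x').\big(b(x,a)-b(x',a)\big)+\tfrac12\|\sigma(x,a)-\sigma(x',a)\|^2\leq-\gamma(|x-x'|)\,|x-x'|^2 .
\]

\begin{Remark}
If {\bf (H1)}(i) and {\bf (H$\gamma$)} hold and $\gamma(s)>0$ for some $s$, then
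$\Lc^a|x|^2\leq C-\gamma(s)|x|^2$, and {\bf (H1)}(ii) follows. For $\gamma\equiv0$ some confinement has
to be assumed: with $d=1$, $b=1$, $\sigma=0$, $h=0$ and $f=\sin\log(1+|x|)$, the ratio $v(T,0)/T$ has
no limit.
\end{Remark}

\subsection{BSDE representation}

Call $F(t,x,a,y)$ a \emph{generator} if it is continuous, and Lipschitz in $(x,y)$ uniformly for
$a\in A$ and $t$ in bounded sets. Let $H$ be Lipschitz. We use the following known facts, see
\cite{Peng} and \cite{BL} (with one inactive player), and \cite[Chapter 3]{Kbook} for the classical
dynamic programming principle. The problem
\begin{equation}\label{gen}
\partial_tV=\sup_{a\in A}\big[\Lc^aV+F(t,x,a,V)\big],\qquad V(0,\cdot)=H,
\end{equation}
has a unique continuous viscosity solution with linear growth in $x$, locally uniformly in $t$. This
solution is Lipschitz in $x$, locally uniformly in $t$, and $V(T,x)=\sup_{\alpha\in\Ac}Y_0$, where
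\begin{equation}\label{BSDE}
Y_s=H(X_T^{x,\alpha})+\int_s^TF(T-r,X_r^{x,\alpha},\alpha_r,Y_r)\,dr-\int_s^TZ_r\,dW_r,
\qquad0\leq s\leq T.
\end{equation}
By uniqueness, $V$ is also the value function of the classical control problem with running reward
$\bar F(t,x,a)=F(t,x,a,V(t,x))$. Hence
\begin{equation}\label{DPP}
N_s^\alpha:=V(T-s,X_s^{x,\alpha})+\int_0^s\bar F(T-r,X_r^{x,\alpha},\alpha_r)\,dr,\qquad0\leq s\leq T,
\end{equation}
is a supermartingale for each $\alpha$, and $V(T,x)=\sup_\alpha\E[N_s^\alpha]$ for each $s$.

From now on $v$ is the solution of \eqref{HJB}, and we set
\[
u(T,x):=\frac{v(T,x)}{T+1},\qquad k_T(s):=\Big(\frac{T+1}{T+1-s}\Big)^\theta,\quad0\leq s\leq T.
\]
Suppose that $\bar v$ solves the equation in \eqref{gen} on $[S,\infty)\times\R^d$, with a Lipschitz
datum at time $S$. Its \emph{defect} is the function
\[
\Dc(t,x,a):=F\big(t,x,a,\bar v(t,x)\big)-f\Big(x,a,\frac{\bar v(t,x)}{t+1}\Big).
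\]

\begin{Lemma}\label{L:stab}
{\rm(i)} For all $T\geq0$ and $x,x'\in\R^d$,
\[
|v(T,x)-v(T,x')|\leq L\sup_\alpha\E\Big[k_T(T)|X_T^{x,\alpha}-X_T^{x',\alpha}|
+\int_0^Tk_T(s)|X_s^{x,\alpha}-X_s^{x',\alpha}|\,ds\Big].
\]
{\rm(ii)} For $\bar v$ as above and $T\geq S$,
\[
\pm(\bar v-v)(T,x)\leq\sup_\alpha\E\Big[k_T(T-S)(\bar v-v)^\pm(S,X_{T-S}^{x,\alpha})
+\int_0^{T-S}k_T(s)\,\Dc^\pm(T-s,X_s^{x,\alpha},\alpha_s)\,ds\Big].
\]
\end{Lemma}

\begin{proof}
The function $\bar v$ also solves the equation with generator $f(x,a,y/(t+1))+\Dc(t,x,a)$. Represent
$\bar v$ (with this generator) and $v$ by BSDEs on $[0,T-S]$, with solutions $\bar Y$ and $Y$ for a given
$\alpha$. The difference solves a linear BSDE, so that
\[
\bar Y_0-Y_0=\E\Big[\Gamma_{T-S}(\bar v-v)(S,X_{T-S})+\int_0^{T-S}\Gamma_s\,\Dc(T-s,X_s,\alpha_s)\,ds\Big],
\]
where
\begin{equation}\label{Gamma}
\Gamma_s=\exp\int_0^s\frac{\eta_r\,dr}{T+1-r},\qquad\eta\text{ progressively measurable},\quad
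-L\leq\eta\leq\theta .
\end{equation}
Here $\eta$ is a difference quotient of $f$ in $y$. As $0<\Gamma_s\leq k_T(s)$, (ii) follows. The same
linearization for two starting points gives (i).
\end{proof}

\subsection{Invariant measures}

Let $\Mc$ be the set of finite nonnegative measures $\mu$ on $\R^d\times A$ such that
\[
\int|x|^2d\mu<\infty\qquad\text{and}\qquad\int\Lc^a\varphi(x)\,\mu(dx,da)=0\quad
\text{for all }\varphi\in C_c^2(\R^d),
\]
and let $\Mc_1$ be the set of probability measures in $\Mc$. The first lemma below allows us to
integrate a degenerate Bellman equation against such measures. The second one produces them.

\begin{Lemma}\label{L:test}
Let $V$ solve \eqref{gen} and let $\mu\in\Mc$. Then, for $0\leq S\leq T$,
\[
\int\big(V(T,x)-V(S,x)\big)\,d\mu\geq\int_S^T\!\!\int F\big(t,x,a,V(t,x)\big)\,d\mu\,dt .
\]
\end{Lemma}
\noindent{\it Proof.} See Appendix. \qed

\begin{Lemma}\label{L:occ}
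Let $0\leq\theta<1$, $x_0\in\R^d$, $T_n\to\infty$ and $\alpha^n\in\Ac$, and let $\Gamma^n$ be any
process of the form \eqref{Gamma} with $T=T_n$. There are a subsequence and a measurable family
$(\mu_t)_{0<t<1}$ in $\Mc$, with $\int(1+|x|^2)\,d\mu_t\leq C(1+|x_0|^2)\,t^{-\theta}$, such that
\begin{equation}\label{occ}
\frac1{T_n+1}\,\E\int_0^{T_n}\Gamma_s^n\,\Phi\Big(1-\frac s{T_n+1},X_s^{x_0,\alpha^n},\alpha_s^n\Big)ds
\longrightarrow\int_0^1\!\!\int\Phi(t,x,a)\,d\mu_t\,dt
\end{equation}
for every continuous $\Phi$ on $(0,1)\times\R^d\times A$ such that $\Phi/(1+|x|)$ is bounded.
\end{Lemma}
\noindent{\it Proof.} See Appendix. \qed

\subsection{Ergodicity}\label{S:erg}

In this paragraph {\bf (H$\gamma$)} holds with $\gamma(s)>0$ for all $s>0$. Define $c_0$, $\rho$ and
$R$ by
\begin{equation}\label{rho}
c_0:=\tfrac38\gamma(1),\qquad\int_{\rho(t)}^1\frac{d\xi}{\xi\gamma(\xi)}=\frac{3t}8,\qquad
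R(t):=1+\int_0^t\rho(s)\,ds .
\end{equation}
Since $\gamma$ is bounded and positive, $\rho$ is defined on $[0,\infty)$ and decreases from $1$ to $0$.
Thus $1\leq R(t)\leq1+t$ and $R(t)/t\to0$.

\begin{Lemma}\label{L:contr}
For all $t$, $x$, $x'$ and $\alpha$,
\[
\E|X_t^{x,\alpha}-X_t^{x',\alpha}|\leq2\rho(t)+e^{-c_0t}|x-x'|,\qquad
\E|X_t^{x,\alpha}|\leq C+e^{-c_0t}|x| .
\]
\end{Lemma}
\noindent{\it Proof.} See Appendix. \qed

\medskip
For $y\in\R$, consider the control problem in which the last argument of $f$ is frozen, and set
\[
V^y(t,x):=\sup_\alpha\E\int_0^tf(X_s^{x,\alpha},\alpha_s,y)\,ds,\qquad
\Lambda(y):=\sup_{\mu\in\Mc_1}\int f(x,a,y)\,d\mu .
\]

\begin{Lemma}\label{L:frozen}
The supremum defining $\Lambda(y)$ is attained, and
$|V^y(t,x)-t\Lambda(y)|\leq C(R(t)+|x|)$ with $C$ independent of $t$, $x$ and $y$.
\end{Lemma}
\noindent{\it Proof.} See Appendix. \qed

\medskip
It is clear from its definition that $\Lambda$ is $L$-Lipschitz and that $\Lambda(y)-\theta y$ is
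nonincreasing.

\section{Generators with slope less than one}

No dissipativity is assumed in this section. The limit may depend on $x$, and the role of the ergodic
equation is played by the following class of functions.

\begin{Definition}
A continuous function $\psi$ with linear growth is \emph{excessive} if $\psi(X^{x,\alpha})$ is a
supermartingale for all $x$ and $\alpha$. We denote by $\Sc$ the set of excessive functions $\psi$ such
that
\[
\int\big[f(x,a,\psi(x))-\psi(x)\big]\,d\mu\leq0\qquad\text{for all }\mu\in\Mc .
\]
\end{Definition}

\begin{Theorem}\label{T:equi}
Let {\bf (H1)} and {\bf (H$\theta$)} hold with $\theta<1$. Then $u(T,\cdot)$ converges locally
uniformly as $T\to\infty$ if and only if the family $(u(T,\cdot))_{T\geq0}$ is equicontinuous on compact
sets. In that case the limit is the least element of $\Sc$. The family is equicontinuous whenever
{\bf (H$\gamma$)} holds with $\gamma\geq0$.
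\end{Theorem}

Increasing $\theta$ if necessary, we assume $0<\theta<1$ in the rest of the section. We need two lemmas.

\begin{Lemma}\label{L:time}
For $0\leq S\leq T$ and $x\in\R^d$,
\[
|u(T,x)|\leq C(1+|x|),\qquad|u(T,x)-u(T-S,x)|\leq C(1+|x|)\Big(\frac{S+1}{T+1}\Big)^{1-\theta}.
\]
\end{Lemma}

\begin{proof}
The function $\bar v=0$ has defect $-f(x,a,0)$, and $\int_0^Tk_T\leq(T+1)/(1-\theta)$. So the first
bound follows from Lemma \ref{L:stab}(ii) and {\bf (H1)}(ii). Next take $\bar v(t,x)=v(t-S,x)$ for
$t\geq S$. By the first bound,
\[
|\bar v-v|(S,x)\leq C(1+|x|)(S+1),\qquad|\Dc(t,x,a)|\leq C(1+|x|)\frac S{t+1}.
\]
Lemma \ref{L:stab}(ii) bounds $|v(T,x)-v(T-S,x)|$ by
\[
C(1+|x|)(T+1)^\theta\Big[(S+1)^{1-\theta}+\int_S^T\frac{S\,dt}{(t+1)^{1+\theta}}\Big]
\leq C(1+|x|)(T+1)^\theta(S+1)^{1-\theta}.
\]
Divide by $T+1$ and use the first bound once more.
\end{proof}

The second lemma is a comparison principle in the time scale $\tau=\log T$. It shows that the
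supersolution inequality is only needed on average with respect to invariant measures.

\begin{Lemma}\label{L:comp}
Let $U\colon\R\times\R^d\to\R$ be such that $U$ and $\partial_\tau U$ are continuous and bounded by a
multiple of $1+|x|$, and each $U(\tau,\cdot)$ is excessive. Put
$\Phi(\tau,x,a)=f(x,a,U)-U-\partial_\tau U$ and suppose that, for some $\eps\geq0$,
\[
\int\Phi(\tau,x,a)\,d\mu\leq\eps\int(1+|x|)\,d\mu\qquad\text{for all }\tau\in\R,\ \mu\in\Mc .
\]
Then $\limsup_{T\to\infty}u(T,x)\leq U(0,x)+C\eps(1+|x|^2)$, with $C$ independent of $U$ and $\eps$.
\end{Lemma}

\begin{proof}
Fix $T$, $x$ and $\alpha$. Set $n_s=T+1-s$, $\tau_s=\log(n_s/(T+1))$ and
$\Psi(s,\cdot)=n_sU(\tau_s,\cdot)$, so that $\partial_s\Psi=-(U+\partial_\tau U)(\tau_s,\cdot)$. For a
partition $(s_i)$ of $[s,s']\subset[0,T]$,
\[
\Psi(s',X_{s'})-\Psi(s,X_s)=\sum_i\big[\Psi(s_i,X_{s_{i+1}})-\Psi(s_i,X_{s_i})\big]
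+\sum_i\int_{s_i}^{s_{i+1}}\partial_s\Psi(r,X_{s_{i+1}})\,dr .
\]
The first sum has nonpositive conditional expectation at time $s$. The second converges in $L^1$ as the
mesh goes to zero. Hence $\Psi(s,X_s)-\int_0^s\partial_s\Psi(r,X_r)\,dr$ is a supermartingale.

Let $Y$ solve the BSDE \eqref{BSDE} associated with \eqref{HJB}, and put $\Delta_s=Y_s-\Psi(s,X_s)$. We
can write $f(X_s,\alpha_s,Y_s/n_s)=f(X_s,\alpha_s,U(\tau_s,X_s))+\eta_s\Delta_s/n_s$ with
$-L\leq\eta\leq\theta$. Then
\[
\Delta_s+\int_0^s\Big[\Phi(\tau_r,X_r,\alpha_r)+\frac{\eta_r\Delta_r}{n_r}\Big]dr
\]
is a continuous submartingale with square integrable supremum. With $\Gamma$ as in \eqref{Gamma},
integration by parts gives
\[
Y_0-(T+1)U(0,x)=\Delta_0\leq\E[\Gamma_T\Delta_T]+\E\int_0^T\Gamma_s\Phi(\tau_s,X_s,\alpha_s)\,ds .
\]
Since $\Delta_T=h(X_T)-U(\tau_T,X_T)$, the first expectation is $O(T^\theta)$, uniformly in $\alpha$.
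Choose $T_n\to\infty$ realizing the upper limit of $u(T,x)$, and controls $\alpha^n$ with
$Y_0\geq v(T_n,x)-1$. Divide by $T_n+1$ and apply Lemma \ref{L:occ}:
\[
\limsup_{T\to\infty}u(T,x)-U(0,x)\leq\int_0^1\!\!\int\Phi(\log t,\cdot,\cdot)\,d\mu_t\,dt
\leq C\eps(1+|x|^2)\int_0^1t^{-\theta}dt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equi}]
As $u$ is continuous, locally uniform convergence implies equicontinuity. If {\bf (H$\gamma$)} holds
with $\gamma\geq0$, It\^o's formula gives $\E|X_t^{x,\alpha}-X_t^{x',\alpha}|^2\leq|x-x'|^2$, and by Lemma
\ref{L:stab}(i) the functions $u(T,\cdot)$ have a common Lipschitz constant. We now assume
equicontinuity and prove convergence.

\emph{Step 1. Limit trajectories.} Let $u(T_n,\cdot)\to\lambda(\cdot)$ locally uniformly, where
$T_n\to\infty$. By Lemma \ref{L:time} and the Arzel\`a-Ascoli argument, along a subsequence
\[
u\big((T_n+1)e^\tau-1,x\big)\longrightarrow U(\tau,x)\qquad\text{locally uniformly on }\R\times\R^d,
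\]
where $U$ is continuous, $U(0,\cdot)=\lambda$, and
\begin{equation}\label{holder}
|U(\tau,x)|\leq C(1+|x|),\qquad|U(\tau,x)-U(\tau',x)|\leq C(1+|x|)\,|\tau-\tau'|^{1-\theta}.
\end{equation}
Take the supermartingale \eqref{DPP} for $v$ with $T+1=(T_n+1)e^\tau$, and divide it by $T+1$. For each
fixed $s$ it converges in $L^1$ to $U(\tau,X_s)$. So $U(\tau,\cdot)$ is excessive. Next, divide the
inequality of Lemma \ref{L:test} by $T_n+1$ and pass to the limit. For $\mu\in\Mc$ and $\tau'<\tau$ we get
\[
e^\tau\!\int U(\tau,x)\,d\mu-e^{\tau'}\!\int U(\tau',x)\,d\mu
\geq\int_{\tau'}^\tau e^r\!\int f(x,a,U(r,x))\,d\mu\,dr .
\]
In the sense of distributions, this reads
\begin{equation}\label{distr}
\frac d{d\tau}\int U\,d\mu\geq\int\big[f(x,a,U)-U\big]\,d\mu .
\end{equation}

\emph{Step 2. Uniqueness of the cluster point.} Let $U^\delta$ be the convolution of $U$ in $\tau$ with
a smooth probability density supported in $[-\delta,\delta]$. Each $U^\delta(\tau,\cdot)$ is excessive.
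By \eqref{holder}, the convolution of $f(x,a,U)$ differs from $f(x,a,U^\delta)$ by at most
$C\delta^{1-\theta}(1+|x|)$. Hence, by \eqref{distr}, Lemma \ref{L:comp} applies to $U^\delta$ with
$\eps=C\delta^{1-\theta}$. Letting $\delta\to0$ we obtain $\limsup_Tu(T,x)\leq\lambda(x)$. The reverse
inequality is trivial. So $\limsup_Tu(T,\cdot)$ is the only cluster point, and $u(T,\cdot)\to\lambda$.

\emph{Step 3. The limit.} We now have $U(\tau,\cdot)=\lambda$ for all $\tau$, so $\lambda\in\Sc$ by
Step 1. If $\psi\in\Sc$, Lemma \ref{L:comp} with $U=\psi$ and $\eps=0$ gives $\lambda\leq\psi$.
\end{proof}

\section{Convergence of the long run average}

We come to the main result.

\begin{Theorem}\label{T:main}
Let $\gamma$ be a profile and $\theta\in\R$. The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] For all $d$ and $A$, and all data $b,\sigma,f,h$ satisfying {\bf (H1)},
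{\bf (H$\gamma$)} and {\bf (H$\theta$)}, the ratio $v(T,x)/T$ has a limit in $[-\infty,\infty]$ for
every $x$.
\item[\rm(b)] The pair $(\gamma,\theta)$ satisfies \eqref{star}.
\end{itemize}
Under {\rm(b)} the convergence is locally uniform. If $\theta<1$, the limit is the least element of
$\Sc$. If $\gamma>0$ on $(0,\infty)$, which \eqref{star} implies when $\theta\geq1$, the limit is a
constant $\lambda$, and either $\lambda=\pm\infty$ or $\Lambda(\lambda)=\lambda$.
\end{Theorem}

\begin{Remark}\label{R:erg}
(i) For $\theta\geq1$ the limit may depend on $h$, or be infinite. Indeed, $f=\theta y$ and a constant
$h$ give $v=(T+1)^\theta h$.

(ii) Let $\gamma$ be a positive constant. If $(\lambda,\phi)$ solves \eqref{erg} with $\phi$ Lipschitz,
then $\phi+\lambda t$ solves \eqref{gen} with generator $f(x,a,\lambda)$, so $\Lambda(\lambda)=\lambda$ by
Lemma \ref{L:frozen}. Conversely, suppose that $A,b,\sigma$ and $f(\cdot,\cdot,\lambda)$ satisfy the
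standing assumptions of \cite{CFP}. Their Theorem 4.1 solves the ergodic equation for this
$y$-independent reward, with a Lipschitz $\phi$ and a constant which must be $\Lambda(\lambda)$. In that
setting, therefore, every finite limit is part of a solution of \eqref{erg}.
\end{Remark}

\subsection{Sufficiency: the proof that (b) implies (a)}

The case $\theta<1$ is contained in Theorem \ref{T:equi}. It remains to prove the last assertion of
Theorem \ref{T:main}. So we assume \eqref{star} and $\gamma>0$, we use the notations of Section
\ref{S:erg}, and we set
\[
G(y):=\Lambda(y)-y,\qquad J(t):=\int_1^tr^{\theta-2}\,dr .
\]
With this notation,
\begin{equation}\label{J}
\int_{\gamma(s)}^1\xi^{-\theta}d\xi=J\big(1/\gamma(s)\big),\qquad\frac1{T+1}\int_0^Tk_T(s)\,ds=J(T+1).
\end{equation}

\begin{Lemma}\label{L:osc}
There are a constant $K_0$ and a function $\eps(T)\to0$ such that
\[
|u(T,x)-u(T,0)|\leq\eps(T)+\frac{K_0|x|}{T+1}.
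\]
If $\theta>1$, there is $\beta>0$ such that $R(t)\leq Ct^{1-\beta}$ for $t\geq1$.
\end{Lemma}

\begin{proof}
We first check that $\rho(t)J(2t+1)\to0$. If $\theta<1$, then $J$ is bounded on $[1,\infty)$. If
$\theta=1$, put $s=\rho(t)$. By \eqref{rho}, $3t/8\leq\log(1/s)/\gamma(s)$, and \eqref{star} gives
$s\log t\to0$. If $\theta>1$, then \eqref{star} means that $1/\gamma(\xi)=o(\xi^{-1/(\theta-1)})$. By
\eqref{rho}, $t=o(\rho(t)^{-1/(\theta-1)})$, that is, $\rho(t)=o(t^{1-\theta})$. This also proves the
bound on $R$.

Now insert Lemma \ref{L:contr} into Lemma \ref{L:stab}(i). Since $k_T(s)\leq(1+s)^{|\theta|}$, the terms
$e^{-c_0s}|x|$ contribute at most $K_0|x|$ to $|v(T,x)-v(T,0)|$. For the terms $2\rho(s)$, split the
integral at $T/2$ and use \eqref{J}. After division by $T+1$, they contribute at most
\[
2L\Big[(T+1)^{\theta-1}\rho(T)+2^{|\theta|}\frac{R(T)}{T+1}+\rho(T/2)J(T+1)\Big],
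\]
which tends to zero.
\end{proof}

The function $\eps$ may decay arbitrarily slowly. The point of the next estimate is that it can be
iterated without any further use of $\eps$.

\begin{Lemma}\label{L:step}
There is a constant $C_0$ with the following property. Let $y\in\R$, $K\geq0$, $S\geq0$ and
$0\leq t\leq S+1$. If, for one of the two signs, $\pm\big(v(S,x)-(S+1)y\big)\leq K|x|$ for all $x$, then,
for the same sign and all $x$,
\[
\pm\big(v(S+t,x)-(S+t+1)y-tG(y)\big)
\leq C_0\Big(R(t)+K+\frac{t^2|G(y)|}{S+1}\Big)+C_0\big(1+Ke^{-c_0t}\big)|x| .
\]
\end{Lemma}

\begin{proof}
Put $\bar v(S+r,x)=(S+1)y+V^y(r,x)$. This function solves the equation with generator $f(x,a,y)$, where
$y$ is frozen. By Lemma \ref{L:frozen},
\[
|\bar v(S+r,x)-(S+r+1)y-rG(y)|\leq C(R(r)+|x|).
\]
So on $[S,S+t]$ its defect is bounded by $C(t|G(y)|+R(t)+|x|)/(S+1)$. Moreover,
$k_{S+t}(s)\leq2^{|\theta|}$ for $s\leq t$, and $(v-\bar v)^\pm(S,x)\leq K|x|$. We conclude by Lemma
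\ref{L:stab}(ii) and the second bound of Lemma \ref{L:contr}.
\end{proof}

\begin{proof}[End of the proof of sufficiency]
By Lemma \ref{L:osc}, it is enough to study the continuous function $m(T):=u(T,0)$. Fix
$K=\max(K_0,2C_0)$ and define
\[
\underline m(T):=\inf_x\Big\{u(T,x)+\frac{K|x|}{T+1}\Big\},\qquad
\overline m(T):=\sup_x\Big\{u(T,x)-\frac{K|x|}{T+1}\Big\}.
\]
Then $m-\eps\leq\underline m\leq m\leq\overline m\leq m+\eps$. Let $I$ be a bounded interval, let
$S\geq1$ be so large that $Ke^{-c_0\sqrt S}\leq1$, and put $S'=S+\sqrt S$. By Lemma \ref{L:step} there is
a constant $C_I$ such that, if $y\in I$ and $\underline m(S)\geq y$, then
\begin{equation}\label{rec}
\underline m(S')\geq y+\frac{\sqrt S\,G(y)-C_IR(\sqrt S)}{S'+1},\qquad
m\geq y-\frac{C_I}{\sqrt S}\quad\text{on }[S,S'] .
\end{equation}
The symmetric statement holds for $\overline m$. We use \eqref{rec} along sequences
$S_{j+1}=S_j+\sqrt{S_j}$, for which $\sqrt{S_0}+j/3\leq\sqrt{S_j}\leq\sqrt{S_0}+j/2$. Write
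$m_*=\liminf m$ and $m^*=\limsup m$.

\emph{Step 1. $G$ vanishes on $(m_*,m^*)$.} Let $m_*<y<m^*$ and suppose that $G(y)>0$. Since
$R(t)/t\to0$, the fraction in \eqref{rec} is nonnegative for large $S$. There are arbitrarily large
$S_0$ with $\underline m(S_0)\geq y$. By induction $\underline m(S_j)\geq y$ for all $j$, and the second
part of \eqref{rec} gives $m_*\geq y$, a contradiction. The case $G(y)<0$ is excluded in the same way,
using $\overline m$.

\emph{Step 2. $m_*=m^*$.} Suppose instead that $m_*<y_1<y_2<y_3<m^*$. If $\theta<1$, then $G$ is strictly
decreasing, which contradicts Step 1.

Let $\theta>1$ and $I=[y_1,y_2]$. By Lemma \ref{L:osc}, the numbers
$\delta_j=C_IR(\sqrt{S_j})/S_j$ satisfy $\delta_j\leq C(\sqrt{S_0}+j/3)^{-1-\beta}$. So we can choose
$S_0$ large, with $\underline m(S_0)\geq y_2$ and $\sum_j\delta_j\leq y_2-y_1$. As $G=0$ on $I$,
\eqref{rec} yields by induction $\underline m(S_j)\geq y_2-\sum_{i<j}\delta_i\geq y_1$. Hence
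$m_*\geq y_1$, a contradiction.

Let $\theta=1$. By Step 1 and Lemma \ref{L:frozen}, there is $\mu\in\Mc_1$ with
$\int f(x,a,y_3)\,d\mu=y_3$. There are arbitrarily large $S<T$ such that $m(S)=y_2$, $m(T)=y_1$ and
$m\leq y_2$ on $[S,T]$. If $S$ is large, Lemma \ref{L:osc} gives $u(t,x)\leq y_3+K_0|x|/(t+1)$ for
$t\in[S,T]$. The map $y\mapsto f(x,a,y)-y$ is nonincreasing and Lipschitz. So, by Lemma \ref{L:test}, the
function $q(t)=\int u(t,x)\,d\mu$ satisfies, in the sense of distributions on $(S,T)$,
\[
(t+1)\,q'(t)\geq\int\big[f(x,a,u(t,x))-u(t,x)\big]\,d\mu\geq-\frac{C_\mu}{t+1}.
\]
Thus $q(T)\geq q(S)-C_\mu/S$. But $q-m\to0$ by Lemma \ref{L:osc}. Letting $S\to\infty$ we get
$y_1\geq y_2$, a contradiction.

\emph{Step 3. A finite limit $\lambda$ is a zero of $G$.} Suppose that $G(\lambda)>0$, and apply
\eqref{rec} with $y=\underline m(S_j)$, which tends to $\lambda$. For large $j$ we find
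$\underline m(S_{j+1})-\underline m(S_j)\geq G(\lambda)/(2\sqrt{S_j})$. These increments are not
summable, which is absurd. The case $G(\lambda)<0$ is symmetric.
\end{proof}

\subsection{Necessity: the proof that (a) implies (b)}

The counterexamples have no control and no noise. We take $h=0$ and $f=\theta y+g(x)$ with $g$ Lipschitz,
so that
\begin{equation}\label{expl}
u(T,X_0)=\frac1{T+1}\int_0^Tk_T(s)\,g(X_s)\,ds .
\end{equation}

$\bullet$ \emph{Case 1: $\gamma\geq0$ and the limit in \eqref{star} fails.} Then $\theta\geq1$ and
$\limsup_{s\downarrow0}sJ(1/\gamma(s))>0$. Replacing $\gamma(s)$ by $\max(\gamma(s),e^{-1/s^2})$ preserves
this property and strengthens {\bf (H$\gamma$)}. We may therefore assume $\gamma>0$. Let $d=1$ and
\[
b(x)=-2\int_0^x\gamma(4|\xi|)\,d\xi .
\]
This function is Lipschitz. On at least half of any interval of length $s$ we have $4|\xi|\geq s$, so
{\bf (H$\gamma$)} holds. The trajectory starting from $X_0=1/4$ is positive, decreases to $0$, and
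satisfies $X'\geq-2\gamma(4X)X$. Hence, for $s\leq1$, it reaches $s/8$ at a time
$T\geq\log2/(2\gamma(s))\geq1/(3\gamma(s))$. Since $J(t/3)=3^{1-\theta}J(t)+J(1/3)$, there is $\delta>0$
such that $X_TJ(T+1)\geq2\delta$ for arbitrarily large $T$.

Put $T_0=0$. Given $T_{n-1}$, define $S_n$ by $X_{S_n}=\frac12X_{T_{n-1}}$, and choose $T_n>S_n$ such that
\[
X_{T_n}J(T_n+1)\geq2\delta,\qquad\frac1{T_n+1}\int_0^{S_n}k_{T_n}(s)\,ds\leq\delta .
\]
Let $g(x)=(-1)^nx$ on $[X_{T_n},X_{S_n}]$, $n\geq1$. Let $g$ be affine between these intervals, equal to
$-x$ for $x\geq X_{S_1}$, and equal to $0$ for $x\leq0$. Then $g$ is $3$-Lipschitz and $|g(x)|\leq|x|$. We
have $(-1)^ng(X_s)\geq X_{T_n}$ on $[S_n,T_n]$, and $(-1)^ng(X_s)\geq X_{T_n}-1$ on $[0,S_n]$. By
\eqref{expl} and \eqref{J},
\[
(-1)^nu(T_n,1/4)\geq X_{T_n}J(T_n+1)-\delta\geq\delta .
\]
As $T_n\to\infty$, there is no limit.

\medskip
$\bullet$ \emph{Case 2: $\gamma(s_0)<0$ for some $s_0$.} Lowering $\theta$ strengthens
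{\bf (H$\theta$)}, so we may assume $\theta\leq0$. We work in $\R^2=\mathbb C$. Let $\Pi$ be the projection
onto the closed disc of radius $s_0/4$ centered at $0$, and let $r_0=s_0/8$. Choose a smooth vector field
$b_0$, supported inside this disc, which near the circle of radius $r_0$ is given in polar coordinates by
$r'=-(r-r_0)^2$, $\varphi'=r-r_0$. Set
\[
b(x)=\delta\,b_0(x)-M(x-\Pi x),\qquad\delta=\frac{|\gamma(s_0)|}{{\rm Lip}(b_0)},\qquad M=4\sup|\gamma| .
\]
The quantity $(x-x').(x-\Pi x-x'+\Pi x')$ is nonnegative, and it is at least $\frac12|x-x'|^2$ when
$|x-x'|\geq s_0$. So {\bf (H$\gamma$)} holds. So does {\bf (H1)}, because $|X_t|\leq\max(|X_0|,s_0/4)$.
For large $t_0$,
\[
X_t=\Big(r_0+\frac1{\delta(t+t_0)}\Big)e^{i\log(t+t_0)}
\]
is a trajectory. With $g(x)={\rm Re}\,x$, formula \eqref{expl} and dominated convergence give
\[
u(T,X_0)=r_0\,{\rm Re}\Big[e^{i\log(T+1)}\int_0^1\xi^i(1-\xi)^{-\theta}d\xi\Big]+o(1).
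\]
The integral is the value $B(1+i,1-\theta)$ of Euler's Beta function, which is not zero. Again there is
no limit, and Theorem \ref{T:main} is proved. \qed

\section{Optimal order of the remainder}

In this section {\bf (H$\gamma$)} holds with a constant $\gamma>0$, as in \cite{CFP}. Then $R$ is
bounded and $\E|X_t^{x,\alpha}-X_t^{x',\alpha}|\leq e^{-\gamma t}|x-x'|$. By Lemma \ref{L:stab}(i) and
the bound $k_T(s)\leq(1+s)^{|\theta|}$, there is a constant $K$ such that
\begin{equation}\label{lip}
|v(T,x)-v(T,x')|\leq K|x-x'|\qquad\text{for all }T\geq0 .
\end{equation}
It is therefore enough to estimate $v(T,0)$, and to do so for large $T$. We denote by $\lambda$ the limit
given by Theorem \ref{T:main}.

\subsection{General Lipschitz generators}

\begin{Theorem}\label{T:rem}
Suppose that $\lambda$ is finite and that, for some $\kappa<1$,
\begin{equation}\label{kappa}
\frac{\Lambda(y)-\lambda}{y-\lambda}\leq\kappa\qquad\text{for all }y\neq\lambda\text{ close to }\lambda .
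\end{equation}
Then $|v(T,x)-\lambda T|\leq C(|x|+\ell(T))$ for $T\geq3$ and $x\in\R^d$, where
\[
\ell(T)=1\ \text{ if }\kappa<0,\qquad\ell(T)=(\log T)^2\ \text{ if }\kappa=0,\qquad
\ell(T)=T^\kappa\ \text{ if }\kappa>0 .
\]
\end{Theorem}

\begin{Remark}
If $\theta<1$, the hypotheses hold with $\kappa=\theta$. In view of Remark \ref{R:erg}, the case
$\theta<0$ gives \eqref{CFPthm} for strictly decreasing generators, while Lemma \ref{L:frozen} gives it
for generators independent of $y$. Condition \eqref{kappa} is weaker than a pointwise bound on the slope
of $f$, since it only involves averages of $f$, for $y$ near $\lambda$.
\end{Remark}

\begin{proof}
Put $w(T)=v(T,0)-\lambda(T+1)$. By \eqref{lip}, Lemma \ref{L:step} applies with both signs to
$y=\lambda+w(S)/(S+1)$ and $t=\eps(S+1)$, where $0\leq\eps\leq1/L$. As $G(\lambda)=0$, we have
$|G(y)|\leq(L+1)|w(S)|/(S+1)$. Thus
\[
\big|w(S+t)-w(S)-t(\Lambda(y)-\lambda)\big|\leq C\big(1+\eps^2|w(S)|\big).
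\]
For large $S$ the point $y$ is close to $\lambda$. Then $t(\Lambda(y)-\lambda)=\eps\kappa'w(S)$ for some
$\kappa'\in[-L,\kappa]$, and
\[
|w(S+t)|\leq(1+\kappa\eps+C\eps^2)\,|w(S)|+C .
\]
In terms of $\omega(\tau)=|w(e^\tau-1)|$, there are $\tau_0$ and $\delta_0>0$ such that
\[
\omega(\tau+\delta)\leq e^{\kappa\delta+C\delta^2}\omega(\tau)+C,\qquad\tau\geq\tau_0,\quad
0\leq\delta\leq\delta_0 .
\]
If $\kappa<0$, fix $\delta$ with $\kappa\delta+C\delta^2<0$. Iteration shows that $\omega$ is bounded. If
$\kappa\geq0$, iteration along $\tau_0<\dots<\tau_n=\tau$, with steps $\delta_j\leq\delta_0$, gives
\[
\omega(\tau)\leq C\exp\Big(C\sum_{j=1}^n\delta_j^2\Big)\sum_{j=0}^ne^{\kappa(\tau-\tau_j)} .
\]
For $\kappa=0$ and large $\tau$, take $n=\lceil(\tau-\tau_0)^2\rceil$ equal steps. Then
$\sum\delta_j^2\leq1$, so $\omega(\tau)\leq C\tau^2$. For $\kappa>0$, take $\delta_j=\delta_0j^{-2/3}$, the
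last step being shortened. Then $\sum\delta_j^2\leq C$ and $\tau_j\geq\tau_0+\delta_0j^{1/3}$ for $j<n$, so
$\omega(\tau)\leq Ce^{\kappa\tau}$.
\end{proof}

\subsection{Nonincreasing generators}

For $\theta=0$ the remainder is much smaller than $(\log T)^2$, and it is governed by the tails of $X$.

\begin{Theorem}\label{T:mono}
Let $f$ be nonincreasing in $y$. Let $L_\sigma>0$ be a Lipschitz constant of $\sigma$ with respect to $x$,
and $p=2+2\gamma/L_\sigma^2$. Then, for $T\geq3$ and $x\in\R^d$,
\[
|v(T,x)-\lambda T|\leq C\big(|x|+(\log T)^{1/p}\big).
\]
If $\sigma$ is bounded, $(\log T)^{1/p}$ can be replaced by $\sqrt{\log\log T}$.
\end{Theorem}

\begin{proof}
\emph{Step 1. Reduction to a tail estimate.} Write $\br x=(1+|x|^2)^{1/2}$. By Lemma \ref{L:frozen},
$|V^\lambda(t,x)-\lambda t|\leq C_1\br x$ for some $C_1$. For $M\geq1$, let
$\bar v=\lambda+V^\lambda+C_1M$. Then $\bar v/(t+1)\geq\lambda-C_1(\br x-M)^+/(t+1)$. As $f$ is
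nonincreasing, the defect of $\bar v$ satisfies $\Dc^-\leq LC_1(\br x-M)^+/(t+1)$. Also
$(\bar v-v)^-(0,x)\leq C\br x$. Apply Lemma \ref{L:stab}(ii) with $\theta=0$, and argue symmetrically with
$\lambda+V^\lambda-C_1M$. We obtain, with $C$ independent of $M$,
\begin{equation}\label{tail}
|v(T,0)-\lambda T|\leq C\big(M+Q(M,T)\big),\qquad
Q(M,T):=\sup_\alpha\E\int_0^T\frac{(\br{X_s^{0,\alpha}}-M)^+}{T+1-s}\,ds .
\end{equation}

\emph{Step 2. Bounded $\sigma$.} From {\bf (H$\gamma$)} with $x'=0$,
\begin{equation}\label{lyap}
x.b(x,a)+\tfrac12\|\sigma(x,a)\|^2\leq-\gamma|x|^2+C\br x .
\end{equation}
If $\sigma$ is bounded, this gives $\Lc^ae^{\eps|x|^2}\leq C-e^{\eps|x|^2}$ for small $\eps>0$. By It\^o's
formula and localization, $\E\,e^{\eps|X_s^{0,\alpha}|^2}\leq C$. Hence
$Q(M,T)\leq Ce^{-\eps M^2/2}\log T$, and we take $M^2=(2/\eps)\log\log T$ in \eqref{tail}.

\emph{Step 3. General $\sigma$.} The moment of order $p$ may be unbounded in time, so we use a truncated
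Lyapunov function. By \eqref{lyap} and $|\sigma\trans x|^2\leq L_\sigma^2\br x^4+C\br x^3$, for $k\geq1$,
\[
\Lc^a\br x^k\leq k\big(-\gamma+\tfrac12(k-2)^+L_\sigma^2\big)\br x^k+C_k\br x^{k-1}.
\]
The leading coefficient vanishes for $k=p$ and is negative for $k<p$. So, for $B$ large,
$P(x)=\br x^p+B\br x^{p-1}$ satisfies $\Lc^aP\leq C$. Define
\[
P_M(x)=\min\big(M^{1-p}P(x),\br x\big),\qquad O_M=\big\{x:\br x<M^{1-p}P(x)\big\}.
\]
The set $O_M$ contains $\{\br x>M\}$, and $(1+B)\br x^{p-1}\geq M^{p-1}$ on $O_M$. So for large $M$ we
have $\Lc^a\br x\leq-\frac\gamma2\br x$ on $O_M$. In Tanaka's formula for the minimum of two
semimartingales, the local time enters with a negative sign. It follows that
\[
P_M(X_s)+\int_0^s\Big[\frac\gamma2(\br{X_r}-M)^+-CM^{1-p}\Big]dr
\]
is a supermartingale. Integrate $(T+1-s)^{-1}$ against it, take expectations and integrate by parts.
Since $0\leq\E P_M(X_s^{0,\alpha})\leq C$, we get $Q(M,T)\leq C(1+M^{1-p}\log T)$. Now take
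$M=(\log T)^{1/p}$ in \eqref{tail}.
\end{proof}

\subsection{Optimality}

\begin{Proposition}\label{P:sharp}
In each of the five cases of Theorems \ref{T:rem} and \ref{T:mono}, and for all admissible values of
$\gamma$, $\kappa$ and $L_\sigma$, there are data in dimension one such that
$\liminf_{T\to\infty}|v(T,0)-\lambda T|/\ell(T)>0$, where $\ell$ is the stated rate.
\end{Proposition}

\begin{proof}
$\bullet$ \emph{The case $\kappa\neq0$.} Take $b=-\gamma x$ and $\sigma=0$. For $\kappa<0$, the data
$f=1+\kappa(y-1)$, $h=1$ give $v=T+1$. For $\kappa>0$, the data $f=\kappa y$, $h=1$ give $v=(T+1)^\kappa$.

\medskip
$\bullet$ \emph{The case $\kappa=0$.} The controller has to follow an oscillating target and pays for
moving. Take $A=[-1,1]$, $b=\gamma(a-x)$, $\sigma=0$, $h=-1/e$ and
\[
f(x,a,y)=-\gamma|a-x|-\frac{Ms}{|\log s|}\,\min\big(|x-\cos(2\pi\log^2s)|,\,2\big),\qquad
s=\min(|y|,1/e).
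\]
The last term is $0$ for $s=0$, and $M$ is defined by $M\int_0^1(\cos2\pi r-\frac12)^+dr=4$. The function
$f$ is Lipschitz, because $s/|\log s|$ has a bounded derivative and compensates the derivative of
$\log^2s$. We have $f\leq0$, and for each $y$ there is $a$ with $f(a,a,y)=0$. The Dirac mass at $(a,a)$
belongs to $\Mc_1$, so $\Lambda\equiv0$. Since $|f|\leq C(1+|x|)$, the limit is finite. Thus $\lambda=0$
and \eqref{kappa} holds with $\kappa=0$.

Fix $T$. The control problem with running reward $f(x,a,u(t,x))$ is deterministic, with dynamics affine in
$a$ and reward concave in $a$. By weak compactness it has a deterministic optimal control from $X_0=0$.
Along this control the process \eqref{DPP} is constant. So $\xi(t)=X_{T-t}\in[-1,1]$ and
$z(t)=-v(t,\xi(t))$ satisfy $z(0)=1/e$ and
\[
z'=|\xi'|+\frac{Ms}{|\log s|}\,|\xi-\cos2\pi\psi|,\qquad s=\min\Big(\frac z{t+1},\frac1e\Big),\qquad
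\psi=\log^2s .
\]
In particular $z$ is nondecreasing. Almost everywhere on $\{\psi'>0\}$ we have $s=z/(t+1)$ and
$\psi'\leq2\sqrt\psi/(t+1)$. Hence, almost everywhere on $[0,T]$,
\begin{equation}\label{phase}
\frac s{|\log s|}\geq\frac{z\,(\psi')^+}{2\psi}.
\end{equation}
For integers $1\leq k\leq\psi(T)$, let $t_k$ be the first time at which $\psi=k$, so that $t_1=0$. We claim
that $z(t_k)\geq k/e$. Suppose that this holds for some $k\leq\psi(T)-1$. On $[t_k,t_{k+1}]$ we have
$\psi\leq2k$, so $z/(2\psi)\geq1/(4e)$. If the variation of $\xi$ on this interval is at least $1/2$, then
$z$ increases by at least $1/2>1/e$. Otherwise $\pm\xi\leq1/2$ on the whole interval for one of the two
signs, and by \eqref{phase} the increase of $z$ is at least
\[
\frac M{4e}\int_{t_k}^{t_{k+1}}\big(\pm\cos2\pi\psi-\tfrac12\big)^+\psi'\,dt=\frac1e .
\]
This proves the claim, and so $z(T)\geq\psi(T)/(2e)$. Now either $z(T)\geq\sqrt{T+1}$ or
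$\psi(T)\geq\frac14\log^2(T+1)$. In both cases $-v(T,0)=z(T)\geq c\log^2(T+1)$, for an absolute constant
$c>0$.

\medskip
$\bullet$ \emph{Nonincreasing generators.} There is no control. Take $b=-\beta x$, $f=\beta x+y^-$ and
$h=x$, with either
\[
\sigma=L_\sigma\br x,\quad\beta=\gamma+\tfrac12L_\sigma^2,\qquad\text{or}\qquad\sigma=1,\quad\beta=\gamma .
\]
Then {\bf (H$\gamma$)} holds. The invariant law $\nu$ of $X$ has a density proportional to $\br x^{-p-1}$
in the first case and to $e^{-\gamma x^2}$ in the second. The pair $\lambda=0$, $\phi(x)=x$ solves
\eqref{erg}, and
\[
w(T,x):=v(T,x)-x=\E\int_0^T\frac{v^-(T-s,X_s^x)}{T+1-s}\,ds .
\]
By \eqref{lip}, the Lipschitz constant of $w(T,\cdot)$ is at most
$K\int_0^Te^{-\gamma s}(T+1-s)^{-1}ds$. This is less than $1/2$ for $T\geq T_0$, say. By invariance of
$\nu$, the function
\[
q(T):=\int w(T,x)\,d\nu=\int_0^T\frac1{t+1}\int v^-(t,x)\,d\nu\,dt
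\]
is nondecreasing. For $t\geq T_0$ we have $|w(t,x)-q(t)|\leq\frac12|x|+C$. Thus
$v(t,x)\leq q(T)+C-\frac12|x|$ for $x<0$ and $T_0\leq t\leq T$, and
\[
q(T)\geq\log\frac{T+1}{T_0+1}\int_{x<0}\big(\tfrac12|x|-q(T)-C\big)^+d\nu .
\]
This forces $q(T)\to\infty$. For large $q=q(T)$, the last integral is at least $cq^{1-p}$ in the first
case and $e^{-Cq^2}$ in the second. Therefore $q(T)\geq c(\log T)^{1/p}$, respectively
$q(T)\geq c\sqrt{\log\log T}$, for some $c>0$ and large $T$. Finally $v(T,0)\geq q(T)-C$.
\end{proof}

\begin{Remark}
In the last example $\phi$ is smooth, the noise is nondegenerate and there is no control, yet
$v(T,x)-\lambda T-\phi(x)\to\infty$. So the strict monotonicity assumption (H3) of \cite{CFP} cannot simply
be dropped from the bound in \eqref{CFPthm}. The verification result \cite[Theorem 5.2]{CFP} asserts that
this difference has a finite limit, and in the preprint version it is stated without (H3). The example
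shows that it needs an additional assumption when $f$ depends on $y$.
\end{Remark}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{L:test}}

We use Krylov's method of shaking the coefficients \cite{Kry}. For $\eps>0$, let $V^\eps$ be the value
function of the problem with actions $(a,z)\in A\times\{|z|\leq\eps\}$, coefficients $b(x+z,a)$ and
$\sigma(x+z,a)$, running reward $\bar F(t,x+z,a)$ and datum $H$. By the usual stability estimate for
Lipschitz SDEs, $|V^\eps-V|\leq C_T\eps$ on $[0,T]\times\R^d$. For a constant action $(a,z)$, the state
process of this problem starting from $x-z$ is $X^{x,a}-z$. So \eqref{DPP} gives
\[
V^\eps(t+s,x-z)\geq\E\Big[V^\eps(t,X_s^{x,a}-z)+\int_0^s\bar F(t+s-r,X_r^{x,a},a)\,dr\Big].
\]
Integrate in $z$ against a smooth probability density supported in $\{|z|\leq\eps\}$. The resulting
convolution $\tilde V$ of $V^\eps$ has bounded first and second derivatives in $x$ on $[0,T]\times\R^d$. By
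It\^o's formula,
\[
\tilde V(t+s,x)-\tilde V(t,x)\geq\E\int_0^s\big[\Lc^a\tilde V(t,X_r^{x,a})+\bar F(t+s-r,X_r^{x,a},a)\big]\,dr .
\]
After division by $s$, the right-hand side is bounded by $C_{T,\eps}(1+|x|^2)$, and it tends to
$\Lc^a\tilde V(t,x)+\bar F(t,x,a)$ as $s\downarrow0$.

Let $\chi\in C_c^\infty(\R^d)$ be equal to $1$ near $0$. The functions $\chi(x/n)\tilde V(t,x)$ have first
and second derivatives bounded uniformly in $n$. By dominated convergence,
$\int\Lc^a\tilde V(t,x)\,d\mu=0$. It follows that the lower right Dini derivative of the continuous
function $t\mapsto\int\tilde V(t,x)\,d\mu$ is everywhere at least $\int\bar F(t,x,a)\,d\mu$, which is
continuous in $t$. Integrate over $[S,T]$ and let $\eps\to0$. \qed

\subsection{Proof of Lemma \ref{L:occ}}

Write the left-hand side of \eqref{occ} as $\int\Phi\,d\nu_n$, where $\nu_n$ is a measure on
$(0,1)\times\R^d\times A$. For $t=1-s/(T_n+1)$ we have $\Gamma_s^n\leq t^{-\theta}$. So by {\bf (H1)}(ii),
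for every Borel function $\chi\geq0$,
\[
\int\chi(t)(1+|x|^2)\,d\nu_n\leq C(1+|x_0|^2)\int_0^1\chi(t)\,t^{-\theta}dt .
\]
As $\theta<1$, the measures $(1+|x|)\nu_n$ are bounded and tight. A subsequence converges weakly to a
measure $(1+|x|)\nu$, and $\nu$ satisfies the same bound by lower semicontinuity. Hence
$\nu=\mu_t(dx,da)\,dt$, with the stated moment bound for almost every $t$, and \eqref{occ} holds.

Let $\chi\in C_c^1(0,1)$ and $\varphi\in C_c^2(\R^d)$. For large $n$, the process
$B_s=\Gamma_s^n\,\chi(1-s/(T_n+1))$ vanishes at $s=0$ and $s=T_n$, and $|B_s'|\leq C_\chi/(T_n+1)$. By
It\^o's formula,
\[
\E\int_0^{T_n}B_s\,\Lc^{\alpha_s^n}\varphi(X_s)\,ds=-\E\int_0^{T_n}B_s'\,\varphi(X_s)\,ds=O(1).
\]
Dividing by $T_n+1$, we get $\int_0^1\chi(t)\int\Lc^a\varphi\,d\mu_t\,dt=0$. The $C^2$ functions supported
in a given ball form a separable space, so $\mu_t\in\Mc$ for almost every $t$. We set $\mu_t=0$ for the
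exceptional values of $t$. \qed

\subsection{Proof of Lemma \ref{L:contr}}

Let $D_t=X_t^{x,\alpha}-X_t^{x',\alpha}$ and $z(t)=(\E|D_t|^2)^{1/2}$. By It\^o's formula and
{\bf (H$\gamma$)}, $z^2$ is absolutely continuous and nonincreasing. As long as $z>0$,
\[
(z^2)'\leq-2\gamma(z/2)\,\E\big[|D_t|^21_{\{|D_t|\geq z/2\}}\big]\leq-\tfrac32\gamma(z/2)\,z^2,
\]
that is, $z'\leq-\frac34\gamma(z/2)z$. If $z(t/2)\geq2$, then $z(t)\leq z(t/2)\leq e^{-c_0t}|x-x'|$. If
$z(t/2)<2$ and $z(t)>0$, integration over $[t/2,t]$ gives
$\int_{z(t)/2}^1(\xi\gamma(\xi))^{-1}d\xi\geq3t/8$, so $z(t)\leq2\rho(t)$. This proves the first bound. The
second follows by taking $x'=0$ and using {\bf (H1)}(ii). \qed

\subsection{Proof of Lemma \ref{L:frozen}}

Write $V=V^y$. All constants below are independent of $y$. By Lemma \ref{L:contr},
$|V(t,x)-V(t,0)|\leq C(R(t)+|x|)$. Dynamic programming at time $s$ and {\bf (H1)}(ii) then give
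\[
|V(s+t,0)-V(s,0)-V(t,0)|\leq CR(t),\qquad s,t\geq0 .
\]
Hence $|V(s+nt,0)-V(s,0)-nV(t,0)|\leq CnR(t)$ for $0\leq s\leq t$ and all $n$. It follows that any cluster
value $\lambda'$ of the bounded family $V(T,0)/T$, $T\to\infty$, satisfies
$|V(t,0)-t\lambda'|\leq CR(t)$. Therefore
\[
|V(t,x)-t\lambda'|\leq C(R(t)+|x|).
\]
For $\mu\in\Mc_1$, Lemma \ref{L:test} gives $\int f(x,a,y)\,d\mu\leq t^{-1}\int V(t,x)\,d\mu$, and the
right-hand side tends to $\lambda'$ as $t\to\infty$. Conversely, apply Lemma \ref{L:occ} with exponent $0$,
$\Gamma^n=1$, $x_0=0$, $T_n=n$, and controls whose reward is at least $V(n,0)-1$. The measure
$\mu=\int_0^1\mu_t\,dt$ belongs to $\Mc_1$, and $\int f(x,a,y)\,d\mu=\lambda'$. So
$\lambda'=\Lambda(y)$, and the supremum is attained. \qed

\end{document}
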